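\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lgc}[1]{\mathsf{#1}}
\newcommand{\Lg}{\lgc{L}}
\newcommand{\Js}{\lgc{J}}
\newcommand{\Ax}{\lgc{Ax}}
\newcommand{\CS}{\lgc{CS}}
\newcommand{\BF}{\lgc{BF}}
\newcommand{\QL}{\lgc{QL}}
\newcommand{\QJ}{\lgc{QJ}}
\newcommand{\QJb}{\lgc{QJb}}
\newcommand{\FOLP}{\lgc{FOLP}}
\newcommand{\FOLPb}{\lgc{FOLPb}}
\newcommand{\FOJT}{\lgc{FOJT45}}
\newcommand{\Par}{\lgc{Par}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\sT}{\mathsf{T}\,}
\newcommand{\sF}{\mathsf{F}\,}
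\newcommand{\pre}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\pot}[1]{[\![#1]\!]}

\title{First-Order Realisation with the Barcan Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A realisation theorem recovers explicit proof terms for the boxes in the theorems of a modal logic. In the first-order setting, such theorems are known for expanding domains. For constant domains, Fitting and Salvatore introduced the justification logics $\FOLPb$ and $\FOJT$, and left open whether they realise quantified $\lgc{S4}$ with the Barcan formula and quantified $\lgc{S5}$.

We prove that they do. Both results are cases of a transfer theorem: propositional justification axioms whose canonical frames validate a modal logic also realise its quantified extension, with or without the Barcan formula. The theorem covers all Geach logics, including those whose quantified extensions are Kripke incomplete. Its proof evaluates modal formulas on the types of the justification logic, where the explicit Barcan axiom becomes a confluence property.

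We also give an example in which a propositional realisation theorem does not extend to first order, so the hypothesis on canonical frames cannot be replaced by propositional realisability.
\end{abstract}

\section{Introduction}

In justification logic, the statement $\Box A$ gives way to statements $[t]A$, where the term $t$ records a reason for $A$. When quantifiers are present, one must also ask how these reasons depend on individuals. The Barcan formula $\forall x\Box A\to\Box\forall xA$ is the test case, as it merges the reasons for all instances of $A$ into one.

\textbf{Propositional realisation.}
Artemov showed that the boxes of any theorem of $\lgc{S4}$ can be replaced by terms so as to give a theorem of the Logic of Proofs~\cite{Art01}. Proof-theoretic methods now cover the whole modal cube~\cite{GK12}. Fitting gave a semantic proof~\cite{Fit05}, and developed it into a general method which reaches all Geach logics~\cite{Fit16a}. That method applies whenever the canonical frame of the justification logic is a frame for the modal logic.

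\textbf{First-order realisation.}
Artemov and Yavorskaya introduced the first-order logic of proofs $\FOLP$ and realised quantified $\lgc{S4}$ in it by means of a cut-free sequent calculus~\cite{AY11}. Fitting reproved this with consistency properties~\cite{Fit16b}. These results concern logics without the Barcan formula. Fitting and Salvatore~\cite{FS18} added an explicit Barcan axiom to obtain $\FOLPb$, and also studied a system $\FOJT$ intended for quantified $\lgc{S5}$. They proved completeness for constant domain models, and named realisation as the central task for further work. To our knowledge it has remained open; see~\cite{YP25} for a recent account of the area.

\textbf{Two obstacles.}
The semantic method does not apply directly to Henkin models. To refute $\forall x\Box Px$, it needs one individual $a$ such that $[t]Pa$ fails for every $t$, whereas Henkin witnesses only supply an individual for each $t$ separately. The second obstacle concerns Kripke models as such. Many quantified Geach logics are Kripke incomplete: examples are $\lgc{S4.2}$ with the Barcan formula~\cite{Cre95}, and $\lgc{K5}$ and $\lgc{K45}$ without it~\cite{She23}. For these logics, some unrealisable formula has no countermodel on any frame for the logic. Calculi that are complete for a class of Kripke frames, such as the nested sequent calculi of~\cite{Lyo22}, do not capture them either.

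\textbf{Confluence.}
Our starting point is the semantic realisation of the intuitionistic modal logic $\lgc{IK}$ by Marin, Padhiar and Shillito~\cite{MPS26}, which builds on~\cite{Fit05,Pis23}. Their canonical model has two relations, inclusion and accessibility. They show that the justification axioms force forward and backward confluence between these, and this makes the structure a model of the modal logic. We apply this idea with inclusion read as \emph{learning about one more individual}. Our worlds are the complete types, over finitely many parameters, of the justification logic. Forward confluence then always holds, and backward confluence follows from the explicit Barcan axiom. Types of \emph{modal} theories were used in a similar way by Skvortsov and Shehtman~\cite{SS93} to obtain completeness beyond Kripke semantics.

\textbf{Contributions.}
We prove that $\FOLPb$ realises quantified $\lgc{S4}$ with the Barcan formula and that $\FOJT$ realises quantified $\lgc{S5}$. We do the same for every quantified Geach logic, with or without the Barcan formula (Theorem~\ref{thm:real}). All of these follow from a first-order version of Fitting's criterion (Theorem~\ref{thm:transfer}), whose hypothesis is purely propositional. We further show that propositional realisability alone is not a sufficient hypothesis (Theorem~\ref{thm:limit}).

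\textbf{Outline.}
Section~\ref{sec:prelim} presents the logics and states the realisation theorem. Section~\ref{sec:frames} treats propositional canonical frames. In Section~\ref{sec:types} we assemble such frames into the model of types, and prove that quantified modal logic is sound for it. Section~\ref{sec:real} extracts realisations from this model. Section~\ref{sec:limits} contains an application to interpolation and the counterexample, and Section~\ref{sec:concl} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{First-Order Modal Logic}

We fix countably infinite sets of individual variables and of predicate symbols of each arity. As in~\cite{FS18}, there is no equality and there are no function symbols. Modal formulas are given by
\[
G ::= P(x_1,\dots,x_n)\mid\bot\mid G\to G\mid\forall xG\mid\Box G .
\]
The other connectives, $\exists$ and $\Diamond$ are the classical abbreviations. We write $\FV(G)$ for the set of free variables of $G$, and $G(y/x)$ for the result of substituting $y$ for the free occurrences of $x$. The \emph{classical axioms} are the instances of tautologies and the formulas
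\[
\begin{array}{lll}
\lgc{q1}: & \forall xG\to G(y/x), & y\text{ free for }x\text{ in }G,\\
\lgc{q2}: & \forall x(G\to H)\to(G\to\forall xH), & x\notin\FV(G).
\end{array}
\]
Any other schematic axiomatisation of classical logic would serve equally well.

\begin{definition}
Let $\Lg$ be a normal propositional modal logic. The axioms of $\QL$ are the classical axioms and all substitution instances of theorems of $\Lg$. Its rules are modus ponens, generalisation and necessitation. The logic $\QL{+}\BF$ also has the axioms $\forall x\Box G\to\Box\forall xG$.
\end{definition}

The Barcan formula is derivable in $\lgc{QS5}$~\cite{Pri56}, so $\lgc{QS5}=\lgc{QS5}{+}\BF$.

\subsection{First-Order Justification Logic}

We use the language of~\cite{AY11,FS18}. \emph{Terms} are built from proof variables $v_0,v_1,\dots$ and proof constants by countably many operations. These always include binary $\cdot$ and $+$, and a unary $\gen_x$ for each individual variable $x$. The subscript of $\gen_x$ is part of the symbol and does not count as an occurrence of $x$. A term is \emph{ground} if it has no proof variables. A \emph{proof substitution} $\theta$ replaces proof variables by terms. Formulas are given by
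\[
A ::= P(x_1,\dots,x_n)\mid\bot\mid A\to A\mid\forall xA\mid [t]_XA ,
\]
where $X$ is a finite set of individual variables.

We put $\FV([t]_XA)=X$. If $x\in X$, substituting $y$ for $x$ in $[t]_XA$ replaces $x$ both in $X$ and at its free occurrences in $A$. If $x\notin X$, it changes nothing. The variable $y$ is free for $x$ in $[t]_XA$ if it is free for $x$ in $A$ and $y\notin\FV(A)\setminus X$.

\begin{figure}[t]
\[
\begin{array}{lll}
\lgc{A2}: & [t]_{Xy}A\to[t]_XA & y\notin\FV(A)\\
\lgc{A3}: & [t]_XA\to[t]_{Xy}A\\
\lgc{B2}: & [s]_X(A\to B)\to([t]_XA\to[s\cdot t]_XB)\\
\lgc{B3}: & [s]_XA\to[s+t]_XA,\qquad [t]_XA\to[s+t]_XA\\
\lgc{B5}: & [t]_XA\to[\gen_x(t)]_X\forall xA & x\notin X\\[2ex]
\lgc{B1}: & [t]_XA\to A\\
\lgc{B4}: & [t]_XA\to[!t]_X[t]_XA\\
\lgc{B6}: & \neg[t]_XA\to[?t]_X\neg[t]_XA\\
\lgc{Bb}: & \forall y[t]_{Xy}A\to[\bb(t)]_X\forall yA
\end{array}
\]
\caption{Core axioms (above) and optional axioms (below). Here $Xy$ is $X\cup\{y\}$, with $y\notin X$.}
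\label{fig:ax}
\end{figure}

\begin{definition}[System]
A \emph{system} is a set of axioms that contains the classical axioms and the core axioms of Figure~\ref{fig:ax}, and is closed under proof substitutions. Its rules are modus ponens and generalisation. The system $\FOLPb$ adds $\lgc{B1}$, $\lgc{B4}$ and $\lgc{Bb}$ to the classical and core axioms. The system $\FOJT$ adds $\lgc{B1}$, $\lgc{B4}$ and $\lgc{B6}$.
\end{definition}

\begin{definition}[Constant specification]
A \emph{constant specification} for a system $\Js$ is a set $\CS$ of formulas $[c_n]_\emptyset\cdots[c_1]_\emptyset A$, where $n\geq1$, the $c_i$ are constants and $A$ is an axiom. The logic $\Js_\CS$ has the members of $\CS$ as further initial formulas. We call $\CS$ \emph{adequate} if it is closed under proof substitutions and, whenever $A$ is an axiom or a member of $\CS$, the logic $\Js_\CS$ proves $[g]_\emptyset A$ for some ground term $g$.
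\end{definition}

The largest constant specification is always adequate. The specifications in~\cite{FS18} have $n=1$, and are called axiomatically appropriate if they give a constant to each axiom. In the presence of $\lgc{B4}$, every such specification that is closed under proof substitutions is adequate. This includes the usual schematic ones.

Realisations will belong to the following fragment.

\begin{definition}[Regular formula]
A formula is \emph{regular} if $X=\FV(B)$ in each of its subformulas $[t]_XB$. We abbreviate $[t]_{\FV(B)}B$ to $[t]B$.
\end{definition}

In regular formulas, $[t]$ behaves syntactically as a unary connective. We have $\FV([t]B)=\FV(B)$, the phrase ``free for'' has its usual meaning, and $([t]B)(y/x)=[t](B(y/x))$ when $y$ is free for $x$. Proof substitutions preserve regularity.

\emph{Propositional justification formulas} are built from letters by $\bot$, $\to$ and the operators $[t]$. An \emph{instance} of one is obtained by substituting terms for its proof variables and formulas for its letters. When the substituted formulas are regular, we speak of a \emph{regular instance}.

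\begin{definition}
For a set $\Ax$ of propositional justification formulas, the system $\QJ(\Ax)$ consists of the classical axioms, the core axioms and the regular instances of members of $\Ax$. The system $\QJb(\Ax)$ also has $\lgc{Bb}$.
\end{definition}

Our main examples come from the Geach axioms $\Diamond^k\Box^lp\to\Box^m\Diamond^np$, where $k,l,m,n\geq0$. For a tuple $\bar t=t_1,\dots,t_k$, write $[\bar t\,]$ for $[t_1]\cdots[t_k]$. Following Fitting~\cite{Fit16a}, the explicit version of this axiom is
\[
\lgc{jg}_{klmn}:\quad [\bar s]\neg[\bar v]p\ \vee\ [\bar t\,]\neg[\bar w]\neg p .
\]
Here $\bar v,\bar w$ are disjoint tuples of distinct proof variables, of lengths $l$ and $n$. The tuples $\bar s,\bar t$ have lengths $k$ and $m$, and each of their entries is a new operation applied to $\bar v,\bar w$. We also allow the traditional axioms
\[
\lgc{jt}:\ [v]p\to p\qquad \lgc{j4}:\ [v]p\to[!v][v]p\qquad \lgc{j5}:\ \neg[v]p\to[?v]\neg[v]p .
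\]
A \emph{Geach base} is any set of formulas of these four kinds. The \emph{modal logic of} a set $\Ax$ is the least normal logic containing the members of $\Ax$ with each $[t]$ replaced by $\Box$. Thus every extension of $\lgc K$ by Geach axioms is the modal logic of a Geach base.

\subsection{Properties of Regular Formulas}

In this subsection, $\vdash$ is provability in $\Js_\CS$ for a system $\Js$ and an adequate $\CS$. The next lemma allows us to ignore subscripts when we construct realisations.

\begin{lemma}\label{lem:basic}
Let $A$ and $B$ be regular.
\begin{enumerate}
\item If $\vdash A$, then $\vdash A\theta$ for every proof substitution $\theta$.
\item If $\vdash A$, then $\vdash[g]A$ for some ground term $g$.
\item $\vdash[s](A\to B)\to([t]A\to[s\cdot t]B)$ and $\vdash[s]A\vee[t]A\to[s+t]A$.
\item If $\Js$ contains $\lgc{Bb}$, then $\vdash\forall x[t]A\to[\bb(t)]\forall xA$.
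\end{enumerate}
\end{lemma}

\begin{proof}
1. Apply $\theta$ to each line of the derivation.

2. By induction on derivations, every theorem $C$, regular or not, has a ground $g$ with $\vdash[g]_\emptyset C$. Adequacy covers the initial formulas, $\lgc{B2}$ covers modus ponens and $\lgc{B5}$ covers generalisation. Then $\lgc{A3}$ enlarges the subscript to $\FV(A)$.

3. The second formula follows from $\lgc{B3}$. For the first, let $X=\FV(A\to B)$. Use $\lgc{A3}$ to pass from $[t]A$ to $[t]_XA$, apply $\lgc{B2}$, and use $\lgc{A2}$ to pass from $[s\cdot t]_XB$ to $[s\cdot t]B$.

4. Let $X=\FV(A)\setminus\{x\}$. The formula $[t]A\to[t]_{Xx}A$ is a tautology or an instance of $\lgc{A3}$. Hence $\vdash\forall x[t]A\to\forall x[t]_{Xx}A$, and $\lgc{Bb}$ applies.
\end{proof}

We call the two principles in item~3 \emph{application} and \emph{sum}.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $A_1,\dots,A_n,B$ be regular, with $n\geq 1$ and $\vdash A_i\to B$ for all $i$. For all terms $t_1,\dots,t_n$ there is a term $t$ such that $\vdash[t_i]A_i\to[t]B$ for all $i$.
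\end{lemma}

\begin{proof}
Choose $g_i$ with $\vdash[g_i](A_i\to B)$, and take $t=g_1\cdot t_1+\dots+g_n\cdot t_n$.
\end{proof}

\subsection{Forgetting Terms and Recovering Them}

\begin{definition}[Forgetful projection~\cite{AY11}]
The map $(\cdot)^\circ$ fixes atomic formulas and $\bot$, and commutes with $\to$ and $\forall$. We set $([t]_XA)^\circ=\Box\forall\bar y\,A^\circ$, where $\bar y$ lists $\FV(A)\setminus X$ in a fixed order.
\end{definition}

On regular formulas, the projection just replaces each $[t]$ by $\Box$.

\begin{proposition}\label{prop:forget}
Let $\Lg$ be the modal logic of $\Ax$. For any constant specification, the projection sends theorems of $\QJ(\Ax)$, $\QJb(\Ax)$, $\FOLPb$ and $\FOJT$ to theorems of $\QL$, $\QL{+}\BF$, $\lgc{QS4}{+}\BF$ and $\lgc{QS5}$, respectively.
\end{proposition}

\begin{proof}
By induction on $A$, we have $\FV(A^\circ)\subseteq\FV(A)$. Moreover, if $y$ is free for $x$ in $A$, then it is free for $x$ in $A^\circ$ and $(A(y/x))^\circ=A^\circ(y/x)$. Indeed, in the case of $[t]_XB$ with $x\in X$, neither $x$ nor $y$ is in the list $\bar y$, and the substitution leaves this list unchanged. So classical axioms project to classical axioms.

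For the core axioms, note that the formula $\forall\bar yA^\circ$ in $([t]_XA)^\circ$ has its free variables in $X$. It therefore implies $\forall\bar zA^\circ$ for any list $\bar z$ of variables outside $X$. With monotonicity of $\Box$, this handles $\lgc{A2}$, $\lgc{A3}$, $\lgc{B3}$ and $\lgc{B5}$. The same observation and normality handle $\lgc{B2}$. The projection of $\lgc{Bb}$ has the form $\forall y\Box\forall\bar zA^\circ\to\Box\forall\bar z\forall yA^\circ$, which follows from the Barcan formula. Those of $\lgc{B1}$, $\lgc{B4}$ and $\lgc{B6}$ follow from the modal axioms $\lgc t$, $\lgc 4$ and $\lgc 5$. Regular instances of members of $\Ax$ project to instances of theorems of $\Lg$. Members of the constant specification are handled by generalisation and necessitation, and the projection commutes with both rules.
\end{proof}

An occurrence of a subformula is \emph{negative} if it lies in the antecedents of an odd number of implications, and \emph{positive} otherwise.

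\begin{definition}[Realisation]
A \emph{realisation} of a modal formula $G$ is a regular formula $A$ with $A^\circ=G$. It is \emph{normal} if the negative boxes of $G$ are replaced by pairwise distinct proof variables.
\end{definition}

Sections~\ref{sec:frames}--\ref{sec:real} are devoted to the following result.

\begin{theorem}[Realisation Theorem]\label{thm:real}
Let $(\lgc M,\Js)$ be one of the pairs
\[
(\lgc{QS4}{+}\BF,\ \FOLPb),\quad(\lgc{QS5},\ \FOJT),\quad(\QL,\ \QJ(\Ax)),\quad(\QL{+}\BF,\ \QJb(\Ax)),
\]
where $\Ax$ is a Geach base and $\Lg$ is its modal logic. Let $\CS$ be adequate for $\Js$. Then a modal formula is a theorem of $\lgc M$ if and only if it has a normal realisation provable in $\Js_\CS$.
\end{theorem}

\section{Canonical Frames}\label{sec:frames}

This section is propositional. It recasts the canonical model arguments of~\cite{Fit16a} for arbitrary theories that internalise their theorems, since each layer of our first-order model will come from such a theory.

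\begin{definition}[Theory]
Fix a countable set of letters, and a term signature that includes the operations of $\Ax$. An \emph{$\Ax$-theory} is a set $T$ of propositional justification formulas such that:
\begin{itemize}
\item $T$ contains all instances of tautologies, of application and sum, and of members of $\Ax$;
\item $T$ is closed under modus ponens;
\item for each $A\in T$ there is a term $t$ with $[t]A\in T$.
\end{itemize}
\end{definition}

The Merging Lemma holds for any such $T$, with the same proof. A set $S$ is \emph{closed} if it includes $T$ and is closed under modus ponens. It is \emph{consistent} if no finite conjunction of its members has its negation in $T$. A \emph{world} is a maximal consistent set. As usual, each consistent set extends to a world, and a world is closed and contains exactly one of $A$ and $\neg A$ for each $A$. We write
\[
S^\sharp=\{A\mid [t]A\in S\text{ for some term }t\}.
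\]

\begin{definition}[Canonicity]\label{def:canonical}
The \emph{canonical frame} of $T$ is the set of worlds, with $\Gamma\mathrel R\Delta$ iff $\Gamma^\sharp\subseteq\Delta$. The set $\Ax$ is \emph{canonical for} a normal modal logic $\Lg$ if the canonical frame of every $\Ax$-theory validates $\Lg$. An empty frame counts as validating every formula.
\end{definition}

\begin{lemma}[Predecessor Lemma]\label{lem:pred}
Let $S$ be closed. Then $S^\sharp$ is closed. If $\Delta$ is a world with $S^\sharp\subseteq\Delta$, then there is a world $\Gamma\supseteq S$ with $\Gamma\mathrel R\Delta$.
\end{lemma}

\begin{proof}
The set $S^\sharp$ includes $T$ by the third condition on theories, and is closed under modus ponens by application. For the second claim, it suffices to show that
\[
S\cup\{\neg[t]A\mid A\notin\Delta,\ t\text{ a term}\}
\]
is consistent. If it is not, then $[t_1]A_1\vee\dots\vee[t_n]A_n\in S$ for some $A_i\notin\Delta$. We may take $n\geq1$, as $\bot\notin\Delta$. By merging, $[t](A_1\vee\dots\vee A_n)\in S$ for some $t$. So $A_1\vee\dots\vee A_n\in\Delta$, which is impossible.
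\end{proof}

\begin{proposition}\label{prop:geach}
Every Geach base is canonical for its modal logic.
\end{proposition}

\begin{proof}
We check that each axiom forces the usual frame condition of its projection.

The axiom $\lgc{jt}$ gives $\Gamma^\sharp\subseteq\Gamma$, which is reflexivity. For $\lgc{j4}$, let $\Gamma\mathrel R\Delta\mathrel R\Pi$ and $[t]A\in\Gamma$. Then $[t]A\in\Delta$, so $A\in\Pi$. For $\lgc{j5}$, let $\Gamma\mathrel R\Delta$, $\Gamma\mathrel R\Pi$ and $[t]A\in\Delta$. If $\neg[t]A$ were in $\Gamma$, it would be in $\Delta$. So $[t]A\in\Gamma$ and $A\in\Pi$, which shows $\Delta\mathrel R\Pi$.

For $\lgc{jg}_{klmn}$, let $\Gamma^{(j)}$ be the result of applying $\sharp$ to $\Gamma$ exactly $j$ times. It consists of the $A$ such that $[\bar t\,]A\in\Gamma$ for some tuple $\bar t$ of length $j$. By Lemma~\ref{lem:pred} and induction on $j$, this set is closed, and $\Gamma\mathrel{R^j}\Delta$ iff $\Gamma^{(j)}\subseteq\Delta$. Suppose that $\Gamma\mathrel{R^k}\Delta$ and $\Gamma\mathrel{R^m}\Pi$. If $\Delta^{(l)}\cup\Pi^{(n)}$ were inconsistent, there would be a formula $A$ and tuples $\bar r,\bar r'$ of lengths $l,n$ with $[\bar r]A\in\Delta$ and $[\bar r']\neg A\in\Pi$. But the axiom puts $\neg[\bar r]A$ in $\Gamma^{(k)}\subseteq\Delta$ or $\neg[\bar r']\neg A$ in $\Gamma^{(m)}\subseteq\Pi$. So the union extends to a world $\Sigma$, and then $\Delta\mathrel{R^l}\Sigma$ and $\Pi\mathrel{R^n}\Sigma$.
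\end{proof}

\section{The Model of Types}\label{sec:types}

Throughout this section and the next, $\Js$ is a system that includes $\QJ(\Ax)$, the specification $\CS$ is adequate for $\Js$, and $\vdash$ is provability in $\Js_\CS$.

\subsection{Definition and Confluence}

Fix a set $\Par$ of individual variables, called \emph{parameters}, such that both $\Par$ and its complement are infinite. Let $U$ and $V$ range over finite subsets of $\Par$. We write $a_U$ for the first parameter outside $U$, and $U^+$ for $U\cup\{a_U\}$.

A \emph{$U$-formula} is a modal or regular formula in which all free variables belong to $U$ and no parameter is quantified. Any map $\sigma\colon U\to V$ turns a $U$-formula $A$ into a $V$-formula $A\sigma$ by simultaneous substitution, with no risk of capture. We extend $\sigma$ to $\sigma^+\colon U^+\to V^+$ by sending $a_U$ to $a_V$. Derivations are not restricted to $U$-formulas.

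\begin{lemma}[Parameter Lemma]\label{lem:par}
\leavevmode
\begin{enumerate}
\item Every regular $U^+$-formula is $D(a_U/x)$ for some regular $U$-formula $\forall xD$.
\item If $C$ and $\forall xD$ are regular $U$-formulas and $\vdash C\to D(a_U/x)$, then $\vdash C\to\forall xD$.
\item If $A$ is a regular $U$-formula, $\sigma\colon U\to V$ and $\vdash A$, then $\vdash A\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, replace $a_U$ by a non-parameter $x$ that does not occur in the formula. Next, generalisation and $\lgc{q1}$ show that $\vdash A$ implies $\vdash A(y/z)$ whenever $y$ is free for $z$. For item~2, use this to substitute $x$ for $a_U$. We obtain $\vdash C\to D$, and conclude by generalisation and $\lgc{q2}$. For item~3, rename the members of $U$ one at a time to distinct parameters outside $U\cup V$, and then replace these one at a time by their intended values.
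\end{proof}

The regular $U$-formulas can be viewed as propositional justification formulas, whose letters are the regular $U$-formulas of the forms $P(\bar a)$ and $\forall xD$. By Lemma~\ref{lem:basic}, the provable ones form an $\Ax$-theory $T_U$.

\begin{definition}[Types]
Let $(W_U,R_U)$ be the canonical frame of $T_U$. Its worlds are the \emph{types over $U$}. For $\sigma\colon U\to V$ and $\Gamma\in W_V$, let $\sigma^*\Gamma$ be the set of regular $U$-formulas $A$ with $A\sigma\in\Gamma$. An \emph{extension} of $\Gamma\in W_U$ is a type $\Delta\in W_{U^+}$ with $\Gamma\subseteq\Delta$.
\end{definition}

The set $\sigma^*\Gamma$ is consistent by Lemma~\ref{lem:par}(3), and it contains $A$ or $\neg A$ for each $A$. So it is a type over $U$. Consistency of a set only depends on provability in $\Js_\CS$, and not on $U$, so every type has an extension. If $\Delta$ extends $\Gamma$ and $\iota\colon U\to U^+$ is the inclusion, then $\iota^*\Delta=\Gamma$.

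The next three lemmas describe how the frames fit together. The first, in the case of an inclusion $\sigma$, and the third are the analogues of the two confluence properties in~\cite{MPS26}.

\begin{lemma}[Forward confluence]\label{lem:fc}
Let $\sigma\colon U\to V$ and $\Gamma\in W_V$. Then $\sigma^*$ maps the $R_V$-successors of $\Gamma$ onto the $R_U$-successors of $\sigma^*\Gamma$.
\end{lemma}

\begin{proof}
Let $\Gamma\mathrel{R_V}\Delta'$. If $[t]A\in\sigma^*\Gamma$, then $[t](A\sigma)\in\Gamma$, so $A\in\sigma^*\Delta'$. Hence $\sigma^*\Gamma\mathrel{R_U}\sigma^*\Delta'$.

Conversely, let $\sigma^*\Gamma\mathrel{R_U}\Delta$, and suppose that $\Gamma^\sharp\cup\{E\sigma\mid E\in\Delta\}$ is inconsistent. Since $\Gamma^\sharp$ is closed and $\Delta$ is closed under conjunction, $\neg E\sigma\in\Gamma^\sharp$ for some $E\in\Delta$. Then $[t]\neg E\in\sigma^*\Gamma$ for some $t$, so $\neg E\in\Delta$, a contradiction. The set therefore extends to some $\Delta'\in W_V$. We have $\Gamma\mathrel{R_V}\Delta'$ and $\Delta\subseteq\sigma^*\Delta'$, and maximality gives $\Delta=\sigma^*\Delta'$.
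\end{proof}

\begin{lemma}[Amalgamation]\label{lem:am}
Let $\sigma\colon U\to V$ and $\Gamma\in W_V$. Then $(\sigma^+)^*$ maps the extensions of $\Gamma$ onto the extensions of $\sigma^*\Gamma$.
\end{lemma}

\begin{proof}
Extensions are sent to extensions because $\sigma^+$ agrees with $\sigma$ on $U$. Let $\Delta$ extend $\sigma^*\Gamma$. As before, it suffices to show that $\Gamma\cup\{E\sigma^+\mid E\in\Delta\}$ is consistent. Otherwise, $\vdash C\to\neg E\sigma^+$ for some $C\in\Gamma$ and $E\in\Delta$. Write $E=D(a_U/x)$ as in Lemma~\ref{lem:par}(1). Then $E\sigma^+=(D\sigma)(a_V/x)$, so Lemma~\ref{lem:par}(2) gives $\forall x\neg D\sigma\in\Gamma$. Hence $\forall x\neg D\in\sigma^*\Gamma\subseteq\Delta$. By $\lgc{q1}$ we get $\neg E\in\Delta$, a contradiction.
\end{proof}

\begin{lemma}[Backward confluence]\label{lem:bc}
Suppose that $\Js$ contains $\lgc{Bb}$. If $\Gamma\mathrel{R_U}\Delta$ and $\Delta'$ extends $\Delta$, then $\Gamma$ has an extension $\Gamma'$ with $\Gamma'\mathrel{R_{U^+}}\Delta'$.
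\end{lemma}

\begin{proof}
Let $S$ be the set of regular $U^+$-formulas $A$ such that $\vdash C\to A$ for some $C\in\Gamma$. It includes $\Gamma$ and is closed with respect to $T_{U^+}$. By the Predecessor Lemma, it is enough to prove $S^\sharp\subseteq\Delta'$.

Let $[t]E\in S$, and write $E=D(a_U/x)$ as in Lemma~\ref{lem:par}(1). Then $\vdash C\to([t]D)(a_U/x)$ for some $C\in\Gamma$, so $\forall x[t]D\in\Gamma$ by Lemma~\ref{lem:par}(2). By Lemma~\ref{lem:basic}(4), we obtain $[\bb(t)]\forall xD\in\Gamma$. Therefore $\forall xD\in\Delta\subseteq\Delta'$, and $E\in\Delta'$ by $\lgc{q1}$.
\end{proof}

\begin{remark}
The axiom $\lgc{Bb}$ requires one term that works for all individuals, while the premise of the Barcan formula allows each individual its own reason. The gap is closed in the Predecessor Lemma. An inconsistency involves only finitely many terms, and these are merged into one before the parameter is generalised.
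\end{remark}

\subsection{Soundness}

Modal formulas do not belong to types, but we can evaluate them there.

\begin{definition}[Truth at a type]
For $\Gamma\in W_U$ and a modal $U$-formula, truth is defined by induction on the number of connectives and quantifiers, for all $U$ at once:
\[
\begin{array}{lcl}
\Gamma\Vdash P(\bar a)&\text{iff}&P(\bar a)\in\Gamma\\
\Gamma\Vdash\bot&&\text{never}\\
\Gamma\Vdash G\to H&\text{iff}&\Gamma\nVdash G\text{ or }\Gamma\Vdash H\\
\Gamma\Vdash\Box G&\text{iff}&\Delta\Vdash G\text{ whenever }\Gamma\mathrel{R_U}\Delta\\
\Gamma\Vdash\forall xG&\text{iff}&\Delta\Vdash G(a_U/x)\text{ for every extension }\Delta\text{ of }\Gamma.
\end{array}
\]
A formula $G$ is \emph{pure} if no parameter occurs in it. An \emph{assignment for $G$ in $U$} is a map $f$ into $U$ from a finite set of non-parameters that includes $\FV(G)$. We write $Gf$ for the $U$-formula obtained by applying $f$ to the free variables. A pure modal formula $G$ is \emph{valid} if $\Gamma\Vdash Gf$ for all $U$, all $\Gamma\in W_U$ and all assignments $f$ for $G$ in $U$.
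\end{definition}

\begin{theorem}[Soundness]\label{thm:sound}
Let $\Ax$ be canonical for $\Lg$. If $G$ has a derivation in $\QL$ that consists of pure formulas, then $G$ is valid. If $\Js$ contains $\lgc{Bb}$, the same holds for $\QL{+}\BF$.
\end{theorem}

The proof rests on the invariance of truth under all maps between sets of parameters, including those that identify parameters.

\begin{lemma}[Invariance Lemma]\label{lem:inv}
Let $\sigma\colon U\to V$, let $\Gamma\in W_V$ and let $G$ be a modal $U$-formula. Then $\Gamma\Vdash G\sigma$ iff $\sigma^*\Gamma\Vdash G$.
\end{lemma}

\begin{proof}
We use induction on $G$, for all $U$, $V$, $\sigma$ and $\Gamma$. The atomic case is the definition of $\sigma^*$, and the Boolean cases are immediate. The case of $\Box$ follows from Lemma~\ref{lem:fc}.

For $G=\forall xH$, note that $(H\sigma)(a_V/x)=H(a_U/x)\sigma^+$. By the induction hypothesis, $\Gamma\Vdash G\sigma$ therefore holds iff $(\sigma^+)^*\Delta'\Vdash H(a_U/x)$ for every extension $\Delta'$ of $\Gamma$. By Lemma~\ref{lem:am}, this says that every extension of $\sigma^*\Gamma$ satisfies $H(a_U/x)$.
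\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Applied to the inclusion of $U$ in $U^+$, the Invariance Lemma gives:
\begin{equation}\label{eq:ext}
\text{a type over $U$ and each of its extensions satisfy the same modal $U$-formulas.}
\end{equation}
We first consider an axiom to which an assignment in $U$ has been applied, and a type $\Gamma\in W_U$.
\begin{itemize}
\item \emph{Instances of tautologies and of theorems of $\Lg$.} The truth sets of the substituted $U$-formulas define a valuation on $(W_U,R_U)$. This frame validates $\Lg$, because $T_U$ is an $\Ax$-theory.

\item \emph{Axiom $\lgc{q1}$.} If the quantifier is vacuous, the formula is $\forall xH\to H$ for a $U$-formula $H$. It holds by~\eqref{eq:ext}, as $\Gamma$ has an extension. Otherwise it is $\forall xH\to H(d/x)$ with $d\in U$. Let $\sigma\colon U^+\to U$ fix $U$ and send $a_U$ to $d$. Then $\sigma^*\Gamma$ is an extension of $\Gamma$. So $\Gamma\Vdash\forall xH$ implies $\sigma^*\Gamma\Vdash H(a_U/x)$, and the Invariance Lemma gives $\Gamma\Vdash H(d/x)$.

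\item \emph{Axiom $\lgc{q2}$.} Let $\Gamma\Vdash\forall x(H\to K)$ and $\Gamma\Vdash H$, where $H$ is a $U$-formula. By~\eqref{eq:ext}, each extension of $\Gamma$ satisfies $H$, and hence $K(a_U/x)$.

\item \emph{The Barcan formula.} Let $\Gamma\Vdash\forall x\Box H$, let $\Gamma\mathrel{R_U}\Delta$ and let $\Delta'$ extend $\Delta$. Take $\Gamma'$ as in Lemma~\ref{lem:bc}. Then $\Gamma'\Vdash\Box H(a_U/x)$, so $\Delta'\Vdash H(a_U/x)$. Thus $\Gamma\Vdash\Box\forall xH$.
\end{itemize}
Necessitation and generalisation preserve validity by the definition of truth. For modus ponens, let $H$ and $H\to K$ be valid, let $f$ be an assignment for $K$ in $U$, and let $\Gamma\in W_U$. Extend $f$ by sending the remaining free variables of $H$ to $a_U$, and choose an extension $\Delta$ of $\Gamma$. Then $\Delta\Vdash Kf$, so $\Gamma\Vdash Kf$ by~\eqref{eq:ext}.
\end{proof}

\section{Realisation}\label{sec:real}

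We obtain the Realisation Theorem from the following more general statement.

\begin{theorem}[Transfer Theorem]\label{thm:transfer}
Let $\Ax$ be canonical for $\Lg$, let $\Js$ be a system that includes $\QJ(\Ax)$, and let $\CS$ be adequate for $\Js$.
\begin{enumerate}
\item Every theorem of $\QL$ has a normal realisation provable in $\Js_\CS$.
\item If $\Js$ contains $\lgc{Bb}$, the same holds for every theorem of $\QL{+}\BF$.
\end{enumerate}
\end{theorem}

It remains to pass from validity to realisability. We first show that a valid formula has a provable disjunction of approximate realisations, and then condense this disjunction to a single realisation. This division of the work is due to Fitting~\cite{Fit05,Fit16a}, who also used it with quantifiers~\cite{Fit16b}. Our terminology follows~\cite{MPS26}. We give the proofs in full for the present setting.

From now on, modal formulas are \emph{annotated}: each box carries a numerical index, and no index occurs twice. Indices do not affect truth. The signs $\mathsf T$ and $\mathsf F$ mark negative and positive positions, respectively.

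\subsection{Pre-realisation}

\begin{definition}[Pre-realisers]\label{def:pre}
If $G$ is atomic or $\bot$, let $\pre{\sT G}=\pre{\sF G}=\{G\}$. For compound formulas, let
\begin{align*}
\pre{\sT G\to H}&=\{A\to B\mid A\in\pre{\sF G},\ B\in\pre{\sT H}\}\\
\pre{\sF G\to H}&=\{A\to B\mid A\in\pre{\sT G},\ B\in\pre{\sF H}\}\\
\pre{\sT\forall xG}&=\{\forall xA\mid A\in\pre{\sT G}\}\\
\pre{\sF\forall xG}&=\{\forall x(A_1\vee\dots\vee A_m)\mid m\geq1,\ A_i\in\pre{\sF G}\}\\
\pre{\sT\Box_kG}&=\{[v_k]A\mid A\in\pre{\sT G}\}\\
\pre{\sF\Box_kG}&=\{[t](A_1\vee\dots\vee A_m)\mid m\geq1,\ A_i\in\pre{\sF G},\ t\text{ a term}\}.
\end{align*}
\end{definition}

These sets are non-empty. Their members are regular, have the same free variables as the modal formula, and are pure if it is.

\begin{theorem}[Pre-realisation]\label{thm:pre}
If a pure formula $G$ is valid, then $\vdash A_1\vee\dots\vee A_m$ for some $m\geq 1$ and $A_1,\dots,A_m\in\pre{\sF G}$.
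\end{theorem}

The next lemma relates truth at a type to membership in it.

\begin{lemma}\label{lem:truth}
Let $G$ be pure, let $f$ be an assignment for $G$ in $U$, and let $\Gamma\in W_U$.
\begin{enumerate}
\item If $Af\in\Gamma$ for all $A\in\pre{\sT G}$, then $\Gamma\Vdash Gf$.
\item If $Af\notin\Gamma$ for all $A\in\pre{\sF G}$, then $\Gamma\nVdash Gf$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two claims are shown together, by induction on $G$. They are immediate for atomic formulas and $\bot$. In each remaining case we assume the hypothesis of the claim under consideration.

\emph{Case $G=H\to K$.} For claim~1, let $\Gamma\Vdash Hf$. By claim~2 for $H$, we have $Af\in\Gamma$ for some $A\in\pre{\sF H}$. Hence $Bf\in\Gamma$ for all $B\in\pre{\sT K}$, and $\Gamma\Vdash Kf$ by claim~1 for $K$. For claim~2, the hypothesis gives $Af\in\Gamma$ for all $A\in\pre{\sT H}$ and $Bf\notin\Gamma$ for all $B\in\pre{\sF K}$. So $\Gamma\Vdash Hf$ and $\Gamma\nVdash Kf$.

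\emph{Case $G=\Box_kH$.} For claim~1, each successor of $\Gamma$ contains $Af$ for all $A\in\pre{\sT H}$, and so satisfies $Hf$. For claim~2, consider $\Gamma^\sharp\cup\{\neg Af\mid A\in\pre{\sF H}\}$. If this set were inconsistent, the closed set $\Gamma^\sharp$ would contain some $(A_1\vee\dots\vee A_m)f$ with $m\geq1$ and $A_i\in\pre{\sF H}$. Then $([t](A_1\vee\dots\vee A_m))f\in\Gamma$ for some $t$, against the hypothesis. So the set extends to a successor of $\Gamma$, where $Hf$ fails by induction.

\emph{Case $G=\forall xH$.} Let $f'$ send $x$ to $a_U$ and agree with $f$ elsewhere. For claim~1, by $\lgc{q1}$ each extension of $\Gamma$ contains $Af'$ for all $A\in\pre{\sT H}$, and so satisfies $Hf'$. For claim~2, consider $\Gamma\cup\{\neg Af'\mid A\in\pre{\sF H}\}$. If this set were inconsistent, we would have $\vdash C\to(A_1\vee\dots\vee A_m)f'$ with $C\in\Gamma$, $m\geq1$ and $A_i\in\pre{\sF H}$. Lemma~\ref{lem:par}(2) would then put $(\forall x(A_1\vee\dots\vee A_m))f$ in $\Gamma$, against the hypothesis. So the set is included in an extension of $\Gamma$, where $Hf'$ fails by induction.
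\end{proof}

The last case supplies what a Henkin witness does not: the single parameter $a_U$ refutes infinitely many pre-realisers at once.

\begin{proof}[Proof of Theorem~\ref{thm:pre}]
Choose a bijection $f$ from $\FV(G)$ to a set $U$ of parameters. By validity and Lemma~\ref{lem:truth}(2), no type over $U$ includes $\{\neg Af\mid A\in\pre{\sF G}\}$. So this set is inconsistent, and $\vdash(A_1\vee\dots\vee A_m)f$ for some $A_i\in\pre{\sF G}$. Since $f$ is injective, we can substitute the original variables back for the parameters, one at a time.
\end{proof}

\subsection{Condensing}

\begin{definition}[Potential realisers]
The sets $\pot{\sT G}$ and $\pot{\sF G}$ are defined by the clauses of Definition~\ref{def:pre}, with $\pot\cdot$ in place of $\pre\cdot$ and with $m=1$ throughout.
\end{definition}

Each member of $\pot{\sF G}$ is a normal realisation of $G$. Indeed, it has the same formula tree as $G$, and each negative box $\Box_k$ is reached with the sign $\mathsf T$ and so receives the variable $v_k$.

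\begin{definition}
A proof substitution $\theta$ is \emph{local to} $G$ if it fixes $v_k$ whenever $\Box_k$ does not occur in $G$ and if, for every $k$, the term $v_k\theta$ has no proof variable other than $v_k$.
\end{definition}

We write $\theta\theta'$ for $\theta$ followed by $\theta'$, and we use two facts. First, if $\theta$ and $\theta'$ are local to formulas with no index in common, then $\theta\theta'=\theta'\theta$, since at most one of them acts on terms in the variable $v_k$. Second, if $\theta$ fixes $v_k$ for every index $k$ of $G$, then $\pot{\sT G}$ and $\pot{\sF G}$ are closed under $\theta$, by induction on $G$.

\begin{theorem}[Condensing]\label{thm:cond}
Let $G$ be an annotated formula and let $n\geq1$.
\begin{enumerate}
\item For $A_1,\dots,A_n\in\pre{\sT G}$, there are $A\in\pot{\sT G}$ and $\theta$ local to $G$ with $\vdash A\to A_i\theta$ for all $i$.
\item For $A_1,\dots,A_n\in\pre{\sF G}$, there are $A\in\pot{\sF G}$ and $\theta$ local to $G$ with $\vdash A_i\theta\to A$ for all $i$.
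\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $G$. For atomic formulas and $\bot$, take $A=G$ and the identity substitution.

\emph{Case $G=H\to K$.} In claim~1, the given formulas are $B_i\to C_i$ with $B_i\in\pre{\sF H}$ and $C_i\in\pre{\sT K}$. By induction, there are $B\in\pot{\sF H}$, $C\in\pot{\sT K}$ and substitutions $\theta_1,\theta_2$, local to $H$ and $K$ respectively, with $\vdash B_i\theta_1\to B$ and $\vdash C\to C_i\theta_2$. The substitution $\theta=\theta_1\theta_2=\theta_2\theta_1$ is local to $G$. By Lemma~\ref{lem:basic}(1), we have $\vdash B_i\theta\to B\theta_2$ and $\vdash C\theta_1\to C_i\theta$. Hence the formula $B\theta_2\to C\theta_1$, which belongs to $\pot{\sT G}$, implies each $(B_i\to C_i)\theta$. In claim~2 the signs are exchanged. The same construction gives $\vdash B\theta_2\to B_i\theta$ and $\vdash C_i\theta\to C\theta_1$, so each $(B_i\to C_i)\theta$ implies $B\theta_2\to C\theta_1$.

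\emph{Case $G=\forall xH$.} In claim~1, the given formulas are $\forall xB_i$. Induction gives $B\in\pot{\sT H}$ and $\theta$ with $\vdash B\to B_i\theta$, so $\vdash\forall xB\to(\forall xB_i)\theta$. In claim~2, they are $\forall xD_i$, where each $D_i$ is a disjunction of members of $\pre{\sF H}$. Apply the induction hypothesis to all the disjuncts together. This gives $B\in\pot{\sF H}$ and $\theta$ with $\vdash D_i\theta\to B$, so $\vdash(\forall xD_i)\theta\to\forall xB$.

\emph{Case $G=\Box_kH$.} In claim~2, the given formulas are $[t_i]D_i$, and we obtain $\vdash D_i\theta\to B$ as in the previous case. The Merging Lemma, applied to the terms $t_i\theta$, yields $t$ with $\vdash([t_i]D_i)\theta\to[t]B$ for all $i$.

In claim~1, the given formulas are $[v_k]B_i$. Induction gives $B\in\pot{\sT H}$ and $\theta_1$ local to $H$ with $\vdash B\to B_i\theta_1$. By Lemma~\ref{lem:basic}(2) and sum, there is one ground term $g$ with $\vdash[g](B\to B_i\theta_1)$ for all $i$. Let $\theta_2$ send $v_k$ to $g\cdot v_k$ and fix the other variables, and let $\theta=\theta_1\theta_2$. The index $k$ does not occur in $H$. So $v_k\theta=g\cdot v_k$, the substitution $\theta$ is local to $G$, and $B\theta_2\in\pot{\sT H}$. By Lemma~\ref{lem:basic}(1), we have $\vdash[g](B\theta_2\to B_i\theta)$. Application gives
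\[
\vdash[v_k](B\theta_2)\to[g\cdot v_k](B_i\theta).
\]
The antecedent is in $\pot{\sT G}$, and the consequent is $([v_k]B_i)\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Fix a derivation of $G$ in $\QL$, or in $\QL{+}\BF$ for the second claim. Choose $\Par$ disjoint from the finitely many variables of this derivation. By Theorem~\ref{thm:sound}, the formula $G$ is valid. By Theorem~\ref{thm:pre}, we have $\vdash A_1\vee\dots\vee A_m$ with $A_i\in\pre{\sF G}$. Theorem~\ref{thm:cond} provides $A\in\pot{\sF G}$ and $\theta$ with $\vdash A_i\theta\to A$ for all $i$. Since $\vdash A_1\theta\vee\dots\vee A_m\theta$ by Lemma~\ref{lem:basic}(1), the normal realisation $A$ is provable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The right-to-left direction is Proposition~\ref{prop:forget}. For the converse, combine the Transfer Theorem with Proposition~\ref{prop:geach}. This settles the last two pairs directly. The system $\FOLPb$ includes $\QJb(\{\lgc{jt},\lgc{j4}\})$, and this base has modal logic $\lgc{S4}$. The system $\FOJT$ includes $\QJ(\{\lgc{jt},\lgc{j4},\lgc{j5}\})$, and this base has modal logic $\lgc{S5}$.
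\end{proof}

\begin{remark}
If the axioms and $\CS$ are recursively enumerable, a provable normal realisation of a given modal theorem can be computed by enumerating derivations.
\end{remark}

\section{A Consequence and a Limit}\label{sec:limits}

\subsection{Interpolation}

Call $I$ an \emph{interpolant} for a provable implication $G\to H$ if $G\to I$ and $I\to H$ are provable and each predicate symbol of $I$ occurs in both $G$ and $H$. Fine showed that each of $\lgc{QS4}{+}\BF$ and $\lgc{QS5}$ proves an implication with no interpolant~\cite{Fin79}; see also~\cite{KWZ25}. Salvatore~\cite{Sal15} examined whether justification terms could restore interpolation for $\lgc{QS5}$, and the connection with realisation used below goes back to his work.

\begin{corollary}
With any adequate constant specification, each of $\FOLPb$ and $\FOJT$ proves an implication with no interpolant, even if interpolants may contain arbitrary terms.
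\end{corollary}

\begin{proof}
By Theorem~\ref{thm:real}, Fine's implication $G\to H$ has a provable realisation $A\to B$. The projection preserves the predicate symbols of a formula. So, by Proposition~\ref{prop:forget}, an interpolant for $A\to B$ would project to one for $G\to H$.
\end{proof}

\subsection{Propositional Realisation Does Not Suffice}

One might expect any propositional realisation theorem to extend to first order. We show that this is false.

\begin{theorem}\label{thm:limit}
There are a finitely axiomatised normal modal logic $\Lg$ and a set $\Ax$ such that:
\begin{enumerate}
\item $\Lg$ is the modal logic of $\Ax$, and every theorem of $\Lg$ has a normal realisation in $\Ax$;
\item some theorem of $\QL$ has no realisation, normal or otherwise, that is provable in $\QJb(\Ax)$ with any constant specification.
\end{enumerate}
\end{theorem}

Let $\tau=\Diamond\Box\bot\wedge\Diamond^3\top\wedge\Box^4\bot$, and let $\Lg$ be the extension of $\lgc K$ by
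\[
\alpha:\ \tau\wedge\Box p\to\Diamond\Diamond p\qquad\qquad\beta:\ \Diamond^6\top\to\Diamond\tau .
\]
For each theorem $\varphi$ of $\Lg$, fix a derivation from instances of the axioms by modus ponens and necessitation. Let $k_\varphi$ be the number of instances of $\alpha$ used as axioms in it.

Let $W$ consist of distinct points $r,h_0,\dots,h_4$ and $u_i,e_i,d_i$ for $i\in\mathbb N$. For each $n\in\mathbb N$, the relation $R_n$ on $W$ has exactly the following edges:
\[
\begin{array}{llll}
r\to u_i, & u_i\to d_i, & u_i\to e_i, & e_i\to d_j\ \ (j\neq i),\\
h_{k+1}\to h_k\ \ (k<4),\quad & u_i\to h_2\ \ (i\geq n),\quad & u_i\to h_4\ \ (i>n).\quad
\end{array}
\]
Note that $R_0\supseteq R_1\supseteq\cdots$.

\begin{lemma}\label{lem:levels}
Let $\varphi$ be a theorem of $\Lg$, let $\nu$ be a valuation on $W$ and let $n\in\mathbb N$. Then $\varphi$ is true everywhere in $(W,R_j,\nu)$ for some $j$ with $n\leq j\leq n+k_\varphi$.
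\end{lemma}

\begin{proof}
In $(W,R_j)$, the longest path from $u_i$ has length $2$ if $i<j$, length $3$ if $i=j$, and length $5$ if $i>j$. For $d_i$, $e_i$, $h_k$ and $r$, the lengths are $0$, $1$, $k$ and $6$. Since $u_j$ sees a dead end and $h_3$ does not, $\tau$ holds exactly at $u_j$. Also, $\Diamond^6\top$ holds only at $r$. So $\beta$ holds everywhere.

Suppose that an instance $\tau\wedge\Box\psi\to\Diamond\Diamond\psi$ of $\alpha$ fails somewhere in $(W,R_j,\nu)$. Then it fails at $u_j$, so $\psi$ is true at $d_j$ and false at every other $d_i$. Truth at these dead ends does not depend on $j$. Hence each instance of $\alpha$ fails for at most one $j$. Among the $k_\varphi+1$ values of $j$, one therefore makes all axioms in the derivation of $\varphi$ true everywhere, and the rules preserve this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For each theorem $\varphi$ of $\Lg$, replace its negative boxes by $[v_1],\dots,[v_m]$ and all its positive boxes by $[\mathsf f_\varphi(v_1,\dots,v_m)]$, where $\mathsf f_\varphi$ is a new $m$-ary operation. Let $\Ax$ be the set of resulting formulas. Claim~1 holds by construction. From $\alpha$, the logic $\QL$ derives $\tau\to\forall x(\Box Px\to\Diamond\Diamond Px)$. With $\beta$, it derives
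\[
G:\quad\Diamond^6\top\to\Diamond\forall x(\Box Px\to\Diamond\Diamond Px).
\]

To refute the realisations of $G$, assign a \emph{level} $|t|\in\mathbb N$ to each term. Variables and constants have level $0$, and
\begin{gather*}
|s\cdot t|=|s+t|=\max(|s|,|t|),\qquad|\gen_x(t)|=|\bb(t)|=|t|,\\
|\mathsf f_\varphi(t_1,\dots,t_m)|=\max(0,|t_1|,\dots,|t_m|)+k_\varphi .
\end{gather*}
Consider the first-order Kripke model on $W$ with the relations $R_n$ and constant domain $\mathbb N$, in which $P$ holds of $i$ exactly at $d_i$, $e_i$, $h_2$ and $h_4$. Read $[t]_XA$ as saying that $\forall\bar yA$ holds at all $R_{|t|}$-successors, where $\bar y$ lists $\FV(A)\setminus X$.

The relations decrease and the domain is constant. So the calculations in Proposition~\ref{prop:forget} show that the classical axioms, the core axioms and $\lgc{Bb}$ hold at all points under all assignments. Now take a regular instance of the member of $\Ax$ associated with $\varphi$, with $t_i$ in place of $v_i$, and fix values for its free variables. The truth sets of the substituted formulas define a valuation $\nu$. Apply Lemma~\ref{lem:levels} with $n=\max(0,|t_1|,\dots,|t_m|)$ to obtain $j$. In the instance, the negative boxes of $\varphi$ are read along relations that include $R_j$, and the positive ones along a relation included in $R_j$. By monotonicity, the instance is true everywhere. So all axioms are valid in the model. It follows that the members of any constant specification are valid, and hence so are all theorems.

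Finally, consider any realisation of $G$. Its antecedent holds at $r$, by the path $r,u_i,h_4,\dots,h_0$ with $i$ greater than all the levels involved. At any levels, all successors of $u_i$ satisfy $P(i)$. The points reached from $u_i$ in two steps are among $h_1$, $h_3$ and the $d_j$ with $j\neq i$, and none of these satisfies $P(i)$. So the universally quantified subformula fails at every $u_i$, and the consequent fails at $r$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that $\FOLPb$ and $\FOJT$ are justification counterparts of $\lgc{QS4}{+}\BF$ and $\lgc{QS5}$, and that every quantified Geach logic has a counterpart, with or without the Barcan formula. The propositional axioms are checked inside each frame of types, and the quantifiers are handled by the maps between these frames. This separation is why Kripke completeness of the modal logic is never needed.

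Several questions remain. Our proof gives no explicit bound on the size of realising terms relative to a modal derivation. The set $\Ax$ in Theorem~\ref{thm:limit} is infinite, and we do not know a finite example. The Transfer Theorem also leaves open the quantified version of the provability logic $\lgc{GL}$, whose propositional realisation was obtained by proof-theoretic means~\cite{Sha16}. Finally, it would be natural to combine types with the prime sets and satisfier terms of~\cite{MPS26}, in order to realise first-order intuitionistic modal logics.

\end{document}
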